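\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\II}{\mathrm{II}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{The heat trace as the sample complexity of spectral manifold learning in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe independent uniform points on an unknown closed submanifold of $\R^p$ with large dimension $d$ and a lower bound on the reach, and we ask how many are needed to estimate the eigenvalues and eigenspaces of its Laplace-Beltrami operator. We show that the answer is the heat trace. If the heat trace is at most $N$ at a time that does not depend on the desired accuracy, then $Ne^{o(d)}$ observations suffice. If this time grows slowly with $d$, then $Ne^{-o(d)}$ observations are necessary in the worst case. Thus the sample size of kernel principal component analysis with the true heat kernel can be attained without knowing the manifold. For positively curved manifolds it is subexponential in $d$, whereas every graph Laplacian on the observations needs exponentially many points, already on the sphere. Our estimator fits a generative model and solves an eigenvalue problem on simulated data. The results concern sample size, not running time.
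\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Laplacian Eigenmaps \cite{BN} and Diffusion Maps \cite{CL} join nearby observations by weighted edges and use the graph Laplacian in place of the Laplace-Beltrami operator of the underlying manifold. Much is known about this approximation: see \cite{TGHS,CGT,CW,Wahl,Divol} for error bounds and \cite{GLV,CD} for minimax rates. In these works the intrinsic dimension $d$ is fixed and the constants depend on it. The bounds for graph Laplacians become informative once the sample fills the manifold at the scale of the bandwidth, which takes exponentially many points in $d$.

Wahl \cite{Wahl} analyzes graph Laplacians through kernel principal component analysis (PCA) with the heat kernel $k_s$. His argument contains the following benchmark. If $k_s$ were known, the eigenvalues $e^{-s\mu_j}$ of the heat semigroup could be estimated from about $\sup_xk_s(x,x)$ observations, up to a logarithm. On a homogeneous manifold this number is the heat trace. The procedure has no bias, so $s$ need not be small, and for large $s$ the heat trace can be exponentially smaller than the number of points that fill the manifold. But $k_s$ is unknown, and replacing it by a Gaussian kernel forces $s\to0$.

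In this paper, we show that the benchmark is attainable on an unknown manifold up to a factor that is subexponential in $d$, and that no estimator does substantially better in the worst case. We also show that graph Laplacians do not attain it, however their weights are chosen.

\subsection{Laplace-Beltrami operator, reach and heat trace}
Let $\M\subseteq\R^p$ be a smooth closed submanifold of dimension $d$, possibly disconnected, and let $\pi$ be the uniform probability measure on $\M$. The operator $H=-\Delta$ on $L^2(\pi)$ has eigenvalues $0=\mu_1\le\mu_2\le\dots$ and orthonormal eigenfunctions $\phi_1,\phi_2,\dots$. We write $P_{\le j}$ for the orthogonal projection onto the span of $\phi_1,\dots,\phi_j$, and $k_s$ for the kernel of $e^{-sH}$ with respect to $\pi$. The heat trace is
\[
\tr(e^{-sH})=\sum_{k\ge1}e^{-s\mu_k}=\int k_s(x,x)\,\pi(dx).
\]
The reach of $\M$ is the largest $\tau$ such that every point at distance less than $\tau$ from $\M$ has a unique nearest point on $\M$. We choose the unit of length so that the reach is at least $\sqrt d$. For a manifold of reach $\tau$, this means that eigenvalues are measured in units of $d/\tau^2$ and times in units of $\tau^2/d$. The sphere of radius $\sqrt d$ has first nonzero eigenvalue $1$. We use three conditions.
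\begin{description}
\item[(C1)] The reach of $\M$ is at least $\sqrt d$, and $\vol(\M)\le A^d$.
\item[(C2)] $\tr(e^{-sH})\le N$.
\item[(C3)] $\mu_j\le\Lambda$, and $\sum_{k\le j}\phi_k^2\le A$ on $\M$ for some choice of the eigenfunctions.
\end{description}
The parameter $A$ is a crude bound, and only its logarithm will matter. Condition (C3) is the counterpart of condition (C2) in \cite{Wahl}. Something of this kind is needed: the disjoint union of two spheres of radii $\sqrt d$ and $2\sqrt d$ has $\mu_2=0$, but the smaller sphere has mass below $2^{-d}$.

\subsection{Three main consequences}
Unless stated otherwise, $c,C>0$ are absolute constants that may differ between occurrences. In particular, they depend on neither $d$ nor $p$. Estimators may be randomized and may depend on the parameters below, but not on $\M$.

\begin{assumption}\label{ass}
The observations $X_1,\dots,X_n$ are i.i.d.~with law $\pi$, and $\M$ satisfies (C1)--(C3) with $1\le s\le\frac12\log d$ and $N,\Lambda\ge1$. The accuracy $\varepsilon\in(0,1/2]$ and the bound $A$ satisfy $p\Lambda/\varepsilon\le A\le e^{cd}$.
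\end{assumption}

The first result is an upper bound. It makes no assumption on the sign of the curvature or on functional inequalities.

\begin{corollary}\label{cor:upper}
Under Assumption \ref{ass}, suppose that
\begin{equation}\label{eq:n}
n\ge N\exp\big(Ce^{5s}\Lambda\varepsilon^{-2}\sqrt d\,\log^5A\big).
\end{equation}
Then there are estimators $\hat\mu_j\in\R$ and $\hat F_1,\dots,\hat F_j:\R^p\to\R$ such that, with probability at least $1-1/A$,
\begin{equation}\label{eq:ev}
|\hat\mu_j-\mu_j|\le\varepsilon\mu_j+1/A,
\end{equation}
and, if $\mu_{j+1}>\mu_j$, the orthogonal projection $\hat P_{\le j}$ in $L^2(\pi)$ onto the span of $\hat F_1,\dots,\hat F_j$ satisfies
\[
\|\hat P_{\le j}-P_{\le j}\|_{\HS}^2\le j\,\frac{\varepsilon\mu_j+1/A}{\mu_{j+1}-\mu_j}.
\]
\end{corollary}

The second result, which is the main one, says that the factor $N$ is the right one.

\begin{corollary}\label{cor:minimax}
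Let the parameters be as in Assumption \ref{ass}, with $j=2$, $N\le e^d$, $p\ge Cd$ and $A\ge d^2$. Let $n^*$ be the smallest $n\ge1$ for which some estimator satisfies \eqref{eq:ev} with probability at least $3/4$ for every $\M$ satisfying (C1)--(C3). Then
\[
-Cde^{-s}\le\log n^*-\log N\le Ce^{5s}\Lambda\varepsilon^{-2}\sqrt d\,\log^5A.
\]
In particular, if $s=\frac1{12}\log d$, if $\varepsilon$ and $\Lambda$ are fixed and if $A$ is polynomial in $d$, then
\[
\log n^*=\log N+O(d^{11/12}\log^5d).
\]
\end{corollary}

The third result separates this sample size from that of graph Laplacians.

\begin{corollary}\label{cor:sep}
(a) Fix $\rho\in(0,1]$, $\Lambda\ge1$ and $\varepsilon\in(0,1/2]$. There is $C'=C'(\rho,\Lambda,\varepsilon)$ such that the following holds for $d\ge C'$ and $p\le e^{\sqrt d}$. If $\M$ is connected, has reach at least $\sqrt d$ and satisfies $\Ric\ge\rho$ and $\mu_j\le\Lambda$, then the conclusions of Corollary \ref{cor:upper} hold with $A=p^{C'}$ as soon as
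\[
n\ge\exp\big((C')^6d^{1-\rho/12}\log^5p\big).
\]
(b) Let $\M$ be the sphere of radius $\sqrt d$ and let $\varepsilon\le10^{-4}$. The probability that some graph Laplacian on $X_1,\dots,X_n$ approximates the first two nontrivial eigenvalues and eigenspaces to accuracy $\varepsilon$, in the sense of Section \ref{sec:graph}, is at most $n^2(26\sqrt\varepsilon)^{d/2}$.
\end{corollary}

Part (b) covers all weights, all bandwidths, nearest neighbor graphs and the usual normalizations. Positive curvature in (a) is only one way to bound the heat trace. For example, the product of a sphere with a suitably rescaled fixed manifold of arbitrary curvature also has subexponential heat trace. Its eigenvalues of order $1/d$ are still estimated with relative accuracy by \eqref{eq:ev}.

The error bounds in \cite{TGHS,CGT,CW,Wahl,Divol,GLV} describe the limit $n\to\infty$ for fixed $d$, and we do not improve them in that regime. Our results determine instead where estimation first becomes possible when $d$ is large. To our knowledge, no earlier result characterizes this threshold. Galerkin methods \cite{PB,CB} mitigate the curse of dimensionality when the eigenfunctions are very smooth or lie in a given reproducing kernel Hilbert space, which we do not assume. The closest high-dimensional result that we know is due to Baliga \cite{Baliga}. It shows that $d^{\Theta(\sqrt d)}$ observations are necessary and sufficient to learn a density on $\R^d$ in total variation, if its log-Hessian and its posterior covariances at all Gaussian noise levels are bounded. Those hypotheses are not available here.

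We point out three limitations. Our estimator involves an exhaustive search. The lower bound is a worst-case statement over the class. Finally, the gain depends on the heat trace being small at a time of order at most $\log d$ in the above units, which is not the case for the standard product of $d$ circles.

\subsection{Previous and new proof map}
The usual analysis compares a graph Laplacian with its expectation and the expectation with $H$. A single time parameter $t$ then controls both the bias and the sample size. We use two unrelated times. A large time $s$ controls the sample size, and a small time $t$ controls the bias. With $\gamma_t=N(0,tI_p)$, the route is
\[
X_1,\dots,X_n\ \xrightarrow{\ (1)\ }\ \hat\nu\approx\pi*\gamma_{t/2}\ \xrightarrow{\ (2)\ }\ \text{Rayleigh-Ritz on simulated pairs}\ \xrightarrow{\ (3)\ }\ H.
\]
In step (1), about $N$ heat kernels started at observations cover $\pi$. Each is an image of a Gaussian vector under a map whose gradient is bounded independently of the dimension, and after smoothing such images have subexponentially many degrees of freedom (Section \ref{sec:gen}). Step (2) involves no further data and is stable in total variation (Section \ref{sec:proofs}). Step (3) is a dimension-free comparison between the Dirichlet energy of a function and the error of recovering it from a noisy point (Section \ref{sec:approx}).

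Several ingredients have precedents. Starting a diffusion at the data in order to bypass slow mixing is the idea of Koehler, Lee and Vuong \cite{KLV}. The comparison of Gaussian mixtures through their moments follows Wu and Yang \cite{WY}. Moment bounds for derivative flows in terms of the second fundamental form are classical \cite{Li}. Relations between Gaussian noise and the spectrum were studied, mainly for log-concave measures, by Klartag and Putterman \cite{KP} and Klartag and Ordentlich \cite{KO}. The uniform control of noise over secants is in the spirit of \cite{BW}.

\paragraph{Further basic notation.}
We write $|\cdot|$ for the Euclidean norm of vectors and tensors, $\|\cdot\|_q$ for the $L^q$ norm of a random element, and $\TV$ for the total variation distance. The vector $Z$ is standard Gaussian in $\R^p$ and independent of everything else. We denote by $\Pi(x)$ the projection onto $T_x\M$, by $\II$ the second fundamental form, and by $\mathbf h=\tr\II$ the mean curvature vector. By Lemma \ref{lem:reach} and the Gauss equation, (C1) implies
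\begin{equation}\label{eq:curv}
|\II(v,w)|\le|v||w|/\sqrt d,\qquad|\mathbf h|\le\sqrt d,\qquad\Ric\ge-2.
\end{equation}

\section{The heat flow as a generative model}\label{sec:gen}

\subsection{Smoothed images of a Gaussian vector}
Let $B$ be standard Gaussian in $\R^m$. For a weakly differentiable map $G:\R^m\to\R^p$, put
\[
\Gamma_G=\max\big(\|\nabla G\|_{\op},\,d^{-1/2}\|\nabla G\|_{\HS}\big).
\]
For $L\ge1$, let $\mathcal G(m,L)$ be the set of maps with $\|\Gamma_G(B)\|_{2d}\le L$ and $|\E G(B)|\le L\sqrt p$. The following entropy bound suffices for our purposes, and we do not claim that it is sharp.

\begin{lemma}\label{lem:entropy}
Let $\eta\in(0,1/2]$ and suppose that $\ell=\log(mpL/\eta)\le cd$. Then the family $\{\law(G(B)+Z):G\in\mathcal G(m,L)\}$ has an $\eta$-net $\mathcal Q$ in total variation with
\[
\log|\mathcal Q|\le\exp(CL^2\sqrt d\,\ell^4).
\]
\end{lemma}

\begin{proof}
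Let $\sigma=c_0/(L^2\sqrt d)$ with a small absolute constant $c_0$, and let $\rho=\sqrt{1-\sigma}$. With independent copies $W_0,W_1,\dots$ of $B$, define
\[
U_i=\rho B+\sqrt\sigma\,W_i,\quad g=\E[G(U_0)\mid B],\quad\xi_i=G(U_i)-g,\quad M_k=\E[\xi_0^{\otimes k}\mid B].
\]
Then $G(B)$ has the same law as $g+\xi_0$.

\emph{Moments.} Apply Lemma \ref{lem:Pisier} in the variable $W_0$, first to $G(U_0)$ and then to $\langle G(U_0),\xi_1\rangle$. With H\"older's inequality, this gives $\|\xi_0\|_{2d}\le CL\sqrt{\sigma d}$ and
\[
\|\langle\xi_0,\xi_1\rangle\|_k\le C\sqrt{\sigma k}\,L\|\xi_1\|_{2d}\le Cc_0\sqrt k,\qquad1\le k\le d.
\]
Put $R^2=d/11$. For $c_0$ small enough we have $\|\xi_0\|_{2d}\le e^{-2}R$ and $\|\langle\xi_0,\xi_1\rangle\|_k\le k/11$ for $k\le d$. For $k>d$ we have $R^2\le k/11$. Since $k!\ge(k/e)^k$, it follows that
\begin{equation}\label{eq:overlap}
\E|\langle\xi_0,\xi_1\rangle|^k\mathbf 1\{|\xi_0|,|\xi_1|\le R\}\le4^{-k}k!\qquad\text{for all }k\ge1.
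\end{equation}

\emph{Conditional moments determine the law.} Let $\varphi$ be the density of $Z$ and $\mathrm{He}_k$ the Hermite tensors. For a symmetric tensor $T$ of order $k$, put $\psi_k[T]=\varphi\,\langle\mathrm{He}_k,T\rangle/k!$. Then $\varphi(\cdot-\xi)=\sum_k\psi_k[\xi^{\otimes k}]$. Orthogonality and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:hermite}
\Big\|\sum_k\psi_k[T_k]\Big\|_{L^1(\R^p)}\le\Big(\sum_k\frac{|T_k|^2}{k!}\Big)^{1/2}.
\end{equation}
Let $f_B$ be the conditional density of $\xi_0+Z$ given $B$, and let $M_k'=\E[\xi_0^{\otimes k}\mathbf 1\{|\xi_0|\le R\}\mid B]$. Then $f_B-\sum_k\psi_k[M_k']$ is nonnegative with expected mass $\mathbb P(|\xi_0|>R)\le e^{-4d}$. By \eqref{eq:overlap}, $\E|M_k'|^2\le4^{-k}k!$. For $k\le d$,
\[
\E|M_k-M_k'|\le R^k\,\E(|\xi_0|/R)^{2d}\le R^ke^{-4d}.
\]
Set $r=\lceil\log_2(8/\eta)\rceil\le d$. Using \eqref{eq:hermite} and $\sum_kR^k/\sqrt{k!}\le\sqrt2e^{R^2}$, we obtain
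\[
\E\Big\|f_B-\sum_{k\le r}\psi_k[M_k]\Big\|_{L^1(\R^p)}\le2^{-r}+e^{-4d}(1+\sqrt2e^{R^2})\le\frac\eta4.
\]
Now let $\tilde G$ be a second map in $\mathcal G(m,L)$. Replacing $\tilde g$ by $g$ changes the law of $\tilde g+\tilde\xi_0+Z$ by at most $\E|g-\tilde g|$ in total variation. Since $M_0=1$ and $M_1=0$, we conclude that
\begin{equation}\label{eq:compare}
\TV\big(\law(G(B)+Z),\law(\tilde G(B)+Z)\big)\le\frac\eta4+\|g-\tilde g\|_2+\sum_{k=2}^r\|M_k-\tilde M_k\|_2.
\end{equation}

\emph{Conditional moments are nearly polynomials.} Let $T_\rho$ be the Mehler operator, which multiplies the Hermite component of degree $i$ by $\rho^i$. Then $g=T_\rho G(B)$, and $\|G(B)-\E G(B)\|_2\le L\sqrt d$ by the Gaussian Poincar\'e inequality. For $2\le k\le r$,
\[
M_k=\E[\Phi_k\mid B],\qquad\Phi_k=\bigotimes_{i=1}^k\big(G(U_0)-G(U_i)\big),\qquad\|\Phi_k\|_2\le(2\|\xi_0\|_{2d})^k\le d^r.
\]
Let $\bar U$ be the standardized sum of $U_0,\dots,U_k$. The differences $U_i-U_0$ are independent of $(B,\bar U)$, so $M_k$ is $T_{\rho_k}$ applied to the function $\E[\Phi_k\mid\bar U=\cdot\,]$. Here $\rho_k$ is the correlation of $B$ and $\bar U$, which satisfies
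\[
1-\rho_k^2=\frac{\sigma}{(k+1)\rho^2+\sigma}\ge\frac\sigma{r+1}.
\]
Hence the Hermite components of degree larger than $K$ of each of $g,M_2,\dots,M_r$ have norm at most $Ld^r\exp(-K\sigma/(2r+2))$. This is at most $\eta/(8r)$ for $K=\lceil C\ell^3/\sigma\rceil$.

Let $\Theta(G)$ collect the coefficients of degree at most $K$ of these $r$ functions in the orthonormal Hermite basis. This vector has dimension $D\le rp^r(m+1)^K$ and norm at most $e^{C\ell^2}$. If $|\Theta(G)-\Theta(\tilde G)|\le\eta/(4r)$, then the right-hand side of \eqref{eq:compare} is at most $\eta$. The ball containing all $\Theta(G)$ can be divided into $\exp(CD\ell^2)$ cells of diameter $\eta/(4r)$. Choose one map for each occupied cell, and note that $\log D\le CK\ell$.
\end{proof}

\subsection{The heat kernel as an image of a Gaussian vector}
The next lemma uses only \eqref{eq:curv}. In particular, it needs no bound on the derivatives of $\II$.

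\begin{lemma}\label{lem:flow}
Suppose that \eqref{eq:curv} holds. Let $m\in\mathbb N$ and let $B$ be standard Gaussian in $\R^{mp}$. For each $x\in\M$ there are a map $G_x:\R^{mp}\to\R^p$ and a random point $x_{s/2}$ with law $k_{s/2}(x,\cdot)\pi$, coupled with $B$, such that
\[
\|\Gamma_{G_x}(B)\|_{2d}\le2e^{5s/2},\qquad|\E G_x(B)-x|\le s\sqrt d,
\]
and
\[
\int\E|x_{s/2}-G_x(B)|^2\,\pi(dx)\le\frac{4ds^2e^{3s}}m.
\]
\end{lemma}

\begin{proof}
Let $T=s/2$ and let $W$ be a Brownian motion in $\R^p$. The solution of
\[
dx_u=\sqrt2\,\Pi(x_u)\,dW_u+\mathbf h(x_u)\,du,\qquad x_0=x,
\]
is the diffusion on $\M$ with generator $\Delta$. Divide $[0,T]$ into $m$ equal intervals, let $B$ be the vector of standardized increments of $W$, and put $G_x(B)=\E[x_T\mid B]$. The bound on the mean follows from $|\mathbf h|\le\sqrt d$.

\emph{The gradient.} Let $J_{r,u}:T_{x_r}\M\to T_{x_u}\M$ be the derivative of the flow from time $r$ to time $u$. For a unit tangent vector $v$, the process $V=J_{0,u}v$ satisfies $dV=\sqrt2(\nabla_V\Pi)\,dW+\nabla_V\mathbf h\,du$. For an orthonormal tangent frame $(e_i)$ we have
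\[
(\nabla_V\Pi)V=\II(V,V),\quad\|\nabla_V\Pi\|_{\HS}^2=2\sum_i|\II(V,e_i)|^2,\quad\langle V,\nabla_V\mathbf h\rangle=-\langle\II(V,V),\mathbf h\rangle.
\]
Therefore
\[
d|V|^2=2\sqrt2\,\langle\II(V,V),dW\rangle+\Big(4\sum_i|\II(V,e_i)|^2-2\langle\II(V,V),\mathbf h\rangle\Big)du.
\]
By \eqref{eq:curv}, the drift is at most $6|V|^2$ and the rate of quadratic variation is at most $8|V|^4/d$. It\^o's formula and Gronwall's lemma give
\begin{equation}\label{eq:jac}
\E|J_{0,u}v|^q\le\exp\big((3q+q(q-2)/d)u\big),\qquad q\ge2.
\end{equation}
Take $q=2d$ and a $1/2$-net of the unit tangent sphere with at most $5^d$ points. This yields $\big\|\|J_{0,u}\|_{\op}\big\|_{2d}\le2\sqrt5\,e^{5u}$. By the Markov property, the same bound holds for $J_{r,r+u}$.

The Malliavin derivative of $x_T$ is $D_r=\sqrt2\,J_{r,T}\Pi(x_r)$, $0\le r\le T$ \cite[Chapter 2]{Nualart}. As an operator from $L^2([0,T];\R^p)$ to $\R^p$, it has rank at most $d$ and norm at most
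\[
\Gamma=\Big(2\int_0^T\|J_{r,T}\|_{\op}^2\,dr\Big)^{1/2},\qquad\text{where}\quad\|\Gamma\|_{2d}^2\le40\int_0^Te^{10u}du\le4e^{5s}.
\]
The gradient $\nabla G_x(B)$ is the conditional expectation of its restriction to step functions. Hence $\Gamma_{G_x}(B)\le\E[\Gamma\mid B]$, and the first claim follows from Jensen's inequality.

\emph{The discretization error.} From now on $x$ has law $\pi$, so the process is stationary. Let $f_1,\dots,f_p$ be the coordinate functions on $\M$. For $\delta>0$, differentiating $e^{-\delta H}f_a(x)=\E f_a(x_\delta)$ in the direction $\nabla f_a(x)$ and integrating gives
\[
\E\tr\big(J_{0,\delta}\Pi(x)\big)=\sum_a\langle Hf_a,e^{-\delta H}f_a\rangle\ge\sum_a\big(\langle Hf_a,f_a\rangle-\delta\|Hf_a\|_2^2\big)\ge d(1-\delta).
\]
Here we used $\sum_a|\nabla f_a|^2=d$ and $\sum_a(Hf_a)^2=|\mathbf h|^2\le d$. Since $\Pi(x_\delta)J_{0,\delta}=J_{0,\delta}$, \eqref{eq:jac} with $q=2$ shows that
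\[
\E\|J_{0,\delta}\Pi(x)-\Pi(x_\delta)\|_{\HS}^2\le de^{6\delta}+d-2d(1-\delta)\le8\delta de^{6\delta}.
\]
Let $r'$ be the right endpoint of the interval containing $r$. Then $D_r-D_{r'}=\sqrt2J_{r',T}(J_{r,r'}\Pi(x_r)-\Pi(x_{r'}))$, so
\[
\E\|D_r-D_{r'}\|_{\HS}^2\le16de^{6T}\,T/m.
\]
Conditionally on $B$, apply the Gaussian Poincar\'e inequality to the Brownian bridges between the grid points. It bounds $\E|x_T-G_x(B)|^2$ by the expected squared $L^2$ distance from $r\mapsto D_r$ to the step functions. This is at most $16de^{6T}T^2/m$.
\end{proof}

\subsection{Estimation of the smoothed distribution}
\begin{thm}\label{thm:density}
Suppose that \eqref{eq:curv} and (C2) hold with $1\le s\le\frac12\log d$. Let $t,\eta\in(0,1/2]$ be such that $\ell=\log(p/(t\eta))\le cd$. If
\[
n\ge N\exp\big(Ce^{5s}t^{-1}\sqrt d\,\ell^4\big),
\]
then there is an estimator $\hat\nu$ with values in a countable set of probability measures such that $\E\,\TV(\hat\nu,\pi*\gamma_t)\le\eta$.
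\end{thm}

\begin{proof}
It suffices to reach the error $C\eta$. Put
\[
N'=\lceil N/\eta^2\rceil,\qquad m=\lceil4ds^2e^{3s}/(t\eta^2)\rceil,\qquad L=2e^{5s/2}/\sqrt t.
\]
Let $\mathcal Q$ be the $\eta$-net for $\mathcal G(mp,L)$ from Lemma \ref{lem:entropy}. The logarithm in that lemma is at most $C\ell$, so $\log|\mathcal Q|\le\exp(Ce^{5s}t^{-1}\sqrt d\,\ell^4)$. Let $\lfloor x\rfloor$ denote coordinatewise rounding. Our candidates are the $|\mathcal Q|^{N'}$ mixtures
\[
\frac1{N'}\sum_{i=1}^{N'}\law\big(\lfloor X_i\rfloor+\sqrt t\,Y_i\big),\qquad\law(Y_i)\in\mathcal Q,
\]
in which $X_1,\dots,X_{N'}$ are held fixed.

We show that one candidate is close to $\pi*\gamma_t$. First,
\[
\E\Big\|\frac1{N'}\sum_{i\le N'}k_{s/2}(X_i,\cdot)-1\Big\|_{L^2(\pi)}^2=\frac{\tr(e^{-sH})-1}{N'}\le\eta^2.
\]
Second, two Gaussians with covariance $tI_p$ and means $a,b$ are within $|a-b|/\sqrt t$ in total variation. By Lemma \ref{lem:flow}, the distance between $(k_{s/2}(x,\cdot)\pi)*\gamma_t$ and $\law(G_x(B)+\sqrt tZ)$ is therefore at most $\eta$ on average over $x\sim\pi$. Third, $(G_x-\lfloor x\rfloor)/\sqrt t\in\mathcal G(mp,L)$, since $s\sqrt d+\sqrt p\le2e^{5s/2}\sqrt p$. Thus the best candidate has expected distance at most $3\eta$ from $\pi*\gamma_t$.

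Add independent noise with law $\gamma_t$ to the remaining $n-N'$ observations, and select a candidate by Lemma \ref{lem:Yatracos}. The expected error is at most $9\eta+C(N'\log|\mathcal Q|/(n-N'))^{1/2}\le C\eta$.
\end{proof}

\section{The approximation error}\label{sec:approx}
In this section $X\sim\pi$ and $Y=X+\sqrt tZ$. We assume (C1), fix $t,\beta\in(0,1/2]$, and put $\ell=\log(Ap/(t\beta))$, where $A\ge1$.

\subsection{Uniform control of the noise}
\begin{lemma}\label{lem:noise}
Let $\lambda=C\sqrt{d\ell}$. With probability at least $1-\beta$,
\begin{equation}\label{eq:noise}
|\langle Z,w\rangle|\le\lambda|w|+\lambda t/\sqrt d
\end{equation}
for all $w=x-(1-\theta)x'-\theta x''$ with $x,x',x''\in\M$ and $\theta\in[0,1]$.
\end{lemma}

\begin{proof}
Let $r_0=t/(6p)$. By Lemma \ref{lem:reach}(iv), a ball of radius $r_0/2$ centered on $\M$ meets $\M$ in volume at least $e^{-1}(r_0/\sqrt d)^d$. Hence $\M$ has an $r_0$-net $\mathcal N\subseteq\M$ with $\log|\mathcal N|\le Cd\ell$. For three points of $\mathcal N$, the projection of $Z$ onto the span of their differences has norm larger than $\lambda$ with probability at most $e^{-\lambda^2/2}$. The same bound holds for the event $|Z|>\sqrt p+\lambda$. With probability at least $1-\beta$, none of these events occurs.

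In that case, move $x,x',x''$ to nearest points of $\mathcal N$. This changes $w$ by at most $2r_0$, so
\[
|\langle Z,w\rangle|\le\lambda(|w|+2r_0)+2r_0(\sqrt p+\lambda)\le\lambda|w|+\lambda t/\sqrt p.\qedhere
\]
\end{proof}

\subsection{Analysis of the approximation error}
The noise $\sqrt tZ$ may be much longer than the reach, because $p$ is arbitrary. Nevertheless, $f(X)$ can be recovered from $Y$ almost as well as in flat space.

\begin{thm}\label{thm:bias}
Suppose that (C1) holds and that $t\ell\le c$. Then every $f\in C^\infty(\M)$ satisfies
\[
\E\big(f(X)-\E[f(X)\mid Y]\big)^2\le(1+C\sqrt{t\ell})\,t\int|\nabla f|^2d\pi+4\beta\sup f^2.
\]
\end{thm}

\begin{proof}
Put $\vartheta=\lambda\sqrt{t/d}=C\sqrt{t\ell}$. We may assume that $t\le\vartheta\le1/20$. Given $Y=y$, the law $\pi_y$ of $X$ is proportional to $e^{-U}\pi$ with $U(x)=|x-y|^2/(2t)$. Let $\hat x(y)$ be a nearest point to $y$ on $\M$, chosen measurably, and let
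\[
\Omega(y)=\{x\in\M:|x-\hat x(y)|<4\vartheta\sqrt d\}.
\]
Let $h(y)$ be the mean of $f$ under $\pi_y$ conditioned on $\Omega(y)$. We claim that \eqref{eq:noise} implies $X\in\Omega(Y)$ and, for $y=Y$,
\begin{equation}\label{eq:localP}
\int_{\Omega(y)}(f-h(y))^2d\pi_y\le(1+C\vartheta)\,t\int_{\Omega(y)}|\nabla f|^2d\pi_y.
\end{equation}
The theorem follows from this claim. Indeed, on the event that $X\in\Omega(Y)$ and $Y$ satisfies \eqref{eq:localP}, conditioning on $Y$ bounds the contribution to $\E(f(X)-h(Y))^2$ by $(1+C\vartheta)t\,\E|\nabla f(X)|^2$. The complement contributes at most $4\beta\sup f^2$. The conditional expectation does at least as well as $h$.

To prove the claim, note that $|\hat x-Y|\le|X-Y|$ and \eqref{eq:noise} give
\[
|\hat x-X|^2\le2\sqrt t\,\langle Z,\hat x-X\rangle\le2\vartheta\sqrt d\,|\hat x-X|+2\vartheta t.
\]
Hence $|\hat x-X|\le3\vartheta\sqrt d$. So $X\in\Omega(Y)$, and all points of $\Omega(Y)$ are within $7\vartheta\sqrt d$ of $X$.

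Let $\alpha$ be a unit speed geodesic in $\Omega(Y)$, so that $|\alpha''|\le d^{-1/2}$. Up to an additive constant,
\[
U(\alpha(u))=\frac{|\alpha(u)-X|^2}{2t}-\frac{\langle Z,\alpha(u)\rangle}{\sqrt t}.
\]
The first term has second derivative at least $(1-7\vartheta)/t$. For the second, let $u_\theta=(1-\theta)u_0+\theta u_1$ and $w=\alpha(u_\theta)-(1-\theta)\alpha(u_0)-\theta\alpha(u_1)$. Then $|w|\le\theta(1-\theta)(u_1-u_0)^2/(2\sqrt d)$, and \eqref{eq:noise} yields
\[
\frac{|\langle Z,w\rangle|}{\sqrt t}\le\frac\vartheta t\cdot\frac{\theta(1-\theta)(u_1-u_0)^2}2+\vartheta.
\]
Thus $U(\alpha(u))-(1-8\vartheta)u^2/(2t)$ satisfies the convexity inequality up to the additive error $\vartheta$. On an interval, such a function lies within $\vartheta$ of its convex envelope. Consequently, if $\Psi''\ge-2$, then $\Psi+U\circ\alpha$ is the sum of a $(1-10\vartheta)/t$-strongly convex function and a function with values in $[0,\vartheta]$. By the Bakry-\'Emery criterion and the bounded perturbation principle \cite[Chapter 4]{BGL}, the measure $e^{-\Psi-U\circ\alpha}du$ has Poincar\'e constant at most
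\[
\frac{e^\vartheta t}{1-10\vartheta}\le(1+C\vartheta)t.
\]

By Lemma \ref{lem:reach}(iii), $\Omega(Y)$ is geodesically convex. Apply Lemma \ref{lem:needle} to its volume measure and to the function $(f-h(Y))e^{-U}$, whose integral is zero. On almost every needle, $f-h(Y)$ has mean zero for the weight $e^{-\Psi-U\circ\alpha}$, or it vanishes if the needle is a point. Integrating the one-dimensional Poincar\'e inequalities over the needles proves \eqref{eq:localP}.
\end{proof}

\section{Lower bounds}

\subsection{Arbitrary estimators}
\begin{thm}\label{thm:lower}
Let $d\ge C$, $1\le s\le\frac12\log d$, $N\le e^d$, $p\ge Cd$, $A\ge d^2$, $\Lambda\ge1$ and $j=2$. Suppose that $1\le n\le N\exp(-Cde^{-s})$. Then, for every estimator $\hat\mu_2$, there is a manifold satisfying (C1)--(C3) for which the event $|\hat\mu_2-\mu_2|\le\mu_2/2+1/A$ has probability less than $3/4$.
\end{thm}

\begin{proof}
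We construct double covers of a large surface that are either disconnected or well connected, and that look alike on a small sample.

\emph{Graphs.} For a large prime $q$, let $\mathsf G=\mathrm{PSL}_2(\mathbb F_q)$ and $m=|\mathsf G|=q(q^2-1)/2$. Consider the Cayley graph of $\mathsf G$ with edges $e=(g,gg_i)$, where
\[
g_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad g_2=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
Its girth is at least $c\log m$ \cite{Margulis}, because a nontrivial reduced word of length $k$ differs from $\pm I$ over $\mathbb Z$ and has entries at most $3^k$. A signing $\sigma=(\sigma_e)$ of the edges defines a double cover of the graph. For $\kappa\in\{\pm1\}^{\mathsf G}$, the equivalent signing $\sigma^\kappa_{(g,g')}=\kappa_g\kappa_{g'}\sigma_{(g,g')}$ defines an isomorphic cover. The trivial signing gives two copies of the graph. The Cayley graph of $\mathrm{SL}_2(\mathbb F_q)$ is given by another signing $\sigma^*$, and these graphs form an expander family (see \cite[Chapter 4]{Lubotzky} or \cite{BG}).

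\emph{Surfaces.} Fix a closed surface $S_0\subseteq\R^3$ of genus two and two disjoint annuli $T_1,T_2\subseteq S_0$ with connected complement, each with a transversal coordinate $u\in[0,1]$. Let $\mathrm{pr}:S\to S_0$ be the $m$-sheeted cover consisting of copies of this complement indexed by $\mathsf G$, where for each edge $e=(g,gg_i)$ a copy $T_e$ of $T_i$ joins copy $g$ to copy $gg_i$.

Choose unit vectors $z_g$ in dimension at most $C\log m$ with $|\langle z_g,z_{g'}\rangle|\le1/10$ for $g\ne g'$. Fix smooth functions $\chi,\psi_+,\psi_-$ on $[0,1]$ that are constant near the endpoints and vanish at $0$, with $0\le\chi\le1$ and
\[
\chi(1)=1,\qquad(\cos\psi_\pm(1),\sin\psi_\pm(1))=(\pm1,0),\qquad|\psi_+'|=|\psi_-'|.
\]
For instance, $\psi_-$ makes two quarter turns, while $\psi_+$ makes a quarter turn and reverses it. On copy $g$ put $F=z_g$ and $w_\sigma=(1,0)$. On $T_e$ with $e=(g,g')$ put
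\[
F=(1-\chi(u))z_g+\chi(u)z_{g'},\qquad w_\sigma=(\cos\psi_{\sigma_e}(u),\sin\psi_{\sigma_e}(u)).
\]
Then
\[
S_\sigma=\{(\mathrm{pr}(x),F(x),\pm w_\sigma(x)):x\in S\}
\]
is a smooth surface. It is the double cover of $S$ defined by $\sigma$, and its induced metric is the lift of a metric on $S$ that does not depend on $\sigma$.

For distinct points of $S$ with the same projection, the difference of the values of $F$ is a combination of at most four distinct vectors $z_g$, with one coefficient of modulus at least $1/2$. Its norm is therefore at least $2/5$. Hence, over each sufficiently small disc of $S_0$, the surface $S_\sigma$ is a union of graphs of maps with uniformly bounded $C^2$ norms, at mutual distance at least $1/5$. By Lemma \ref{lem:reach}(ii), its reach is at least some $c_1>0$.

The metric of $S_\sigma$ is uniformly comparable to the lifted metric of $S_0$. So its area is at most $Cm$, and its eigenvalues are comparable to those of a Riemannian cover of $S_0$ of degree $2m$. The heat trace of such a cover is at most $2m$ times that of $S_0$. Thus $S_\sigma$ has heat trace at most $Cm/u$ at times $u\le1$. If $\sigma$ is equivalent to the trivial signing, then $S_\sigma$ has two components of equal area. If $\sigma$ is equivalent to $\sigma^*$, then its second eigenvalue is at least some $c_2>0$, by Brooks' theorem that the covers of a closed manifold associated with an expander family have a uniform spectral gap \cite{Brooks}.

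\emph{Manifolds.} Write $\mathbb S^k(R)$ for the $k$-sphere of radius $R$, and let
\[
\M_\sigma=(\sqrt d/c_1)S_\sigma\times\mathbb S^1(R)\times\mathbb S^{d-3}(\sqrt d).
\]
Here $R=C_1\sqrt d$, with $C_1\ge2$ so large that $R^{-2}<c_1^2c_2/d$. In the two cases above, $\mu_2(\M_\sigma)$ equals $0$ and $R^{-2}$, respectively, and we can choose $\phi_1^2+\phi_2^2\le3$. For $m\le e^d$, the manifold lies in $\R^p$ and satisfies (C1).

The last factor has eigenvalues $k(k+d-4)/d\ge k(d-3)/d$ with multiplicities at most $\binom{d-3+k}k$. Since $de^{-s}\ge\sqrt d$, we get
\[
\tr(e^{-sH})\le Cmd^{3/2}\big(1-e^{-s(d-3)/d}\big)^{-(d-2)}\le m\exp(C_2de^{-s}).
\]
By Bertrand's postulate, we can choose $q$ with $m\le N\exp(-C_2de^{-s})\le10m$. Then (C2) and (C3) hold. If the constant in the hypothesis on $n$ is large enough, then $m$ is large and $n/m$ is as small as we wish.

\emph{Testing.} Let $\kappa$ be uniform, and apply it either to the trivial signing or to $\sigma^*$. A sample from $\M_\sigma$ can be generated from i.i.d.~points $x_1,\dots,x_n\in S$, fair signs and points on the two spheres, whose laws do not depend on $\sigma$. It depends on $\sigma$ only through the signs of the edges $e$ for which $T_e$ contains some $x_i$. If these edges form a forest, then their signs are independent and uniform under both hypotheses. Each $T_e$ has probability at most $C/m$, so the visited edges contain a cycle with probability at most
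\[
\sum_{k\ge c\log m}m4^k(Cn/m)^k\le1/10.
\]
The two laws of the sample are therefore within $1/10$ in total variation. Since $R^{-2}/2>2/A$, the two success events are disjoint. One of them has probability at most $11/20$ under its hypothesis, and hence for some value of $\kappa$.
\end{proof}

\subsection{Graph Laplacians}\label{sec:graph}
Let $\M=\mathbb S^d(\sqrt d)$ with $d\ge2$. Its first two nontrivial eigenspaces $V_1,V_2$ have eigenvalues $\mu^{(1)}=1$ and $\mu^{(2)}=2(d+1)/d\le3$. By a \emph{graph Laplacian on the sample} we mean a matrix $\mathscr L\in\R^{n\times n}$ with nonpositive off-diagonal entries and zero row sums that is self-adjoint in $\ell^2(\omega)$ for some positive probability vector $\omega$. Both $\mathscr L$ and $\omega$ may depend on the data in any way.

We call $\mathscr L$ \emph{$\varepsilon$-accurate} if, for $a=1,2$, there are an orthonormal basis $(\phi_k)$ of $V_a$ and unit eigenvectors $v_k\in\ell^2(\omega)$ of $\mathscr L$ with eigenvalues $\lambda_k$ such that
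\[
\max_k|\lambda_k-\mu^{(a)}|\le\varepsilon\mu^{(a)},\qquad\frac1{\dim V_a}\sum_k\big\|(\phi_k(X_i))_{i\le n}-v_k\big\|_{\ell^2(\omega)}^2\le\varepsilon^2.
\]

\begin{thm}\label{thm:graph}
For $\varepsilon\le10^{-4}$, an $\varepsilon$-accurate graph Laplacian on the sample exists with probability at most $n^2(26\sqrt\varepsilon)^{d/2}$.
\end{thm}

\begin{proof}
Let $\mathscr L$ be $\varepsilon$-accurate and put $u=\sqrt\varepsilon$. The matrix $K=e^{-u\mathscr L}$ is stochastic and a contraction in $\ell^2(\omega)$. Draw a pair $(i,i')$ with probability $\omega_iK_{ii'}$, write $\bar\E$ for the corresponding mean, and put $z=\langle X_i,X_{i'}\rangle/d$. By the addition theorem, the average of $\phi_k(X_i)\phi_k(X_{i'})$ over an orthonormal basis of $V_a$ equals $Q_a(z)$, where
\[
Q_1(z)=z,\qquad Q_2(z)=\frac{(d+1)z^2-1}d.
\]
Accuracy therefore implies $|\bar\E Q_a(z)-e^{-u\mu^{(a)}}|\le2\varepsilon+\varepsilon^2+3u\varepsilon\le3\varepsilon$. Using $x-x^2/2\le1-e^{-x}\le x$, we get
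\[
u-3.5\varepsilon\le\bar\E(1-z)\le u+3\varepsilon,\qquad\bar\E z^2\le1-2u+6\varepsilon.
\]
Hence $\bar\E(1-z)^2\le12\varepsilon$ and $\bar\E(1-z)\ge0.96\sqrt\varepsilon$. So some pair satisfies $0<1-z\le13\sqrt\varepsilon$. These are two distinct observations whose angle $\theta\le\pi/2$ has $\sin^2\theta\le26\sqrt\varepsilon$. A cap of such an angular radius has mass at most $\sin^d\theta$, and a union bound completes the proof.
\end{proof}

\section{Additional proofs}\label{sec:proofs}

\subsection{Proof of Corollary \ref{cor:upper}}
Let $c_0$ be a small absolute constant, and put
\[
t=\frac{c_0\varepsilon^2}{\Lambda\log A},\qquad\eta=\beta=\frac{c_0t}{A^2}.
\]
Let $\nu=\pi*\gamma_{t/2}$. Apply Theorem \ref{thm:density} with variance $t/2$ and error $\eta/A$. Its logarithm is at most $C\log A$, so \eqref{eq:n} gives the required sample size. By Markov's inequality, $\TV(\hat\nu,\nu)\le\eta$ with probability at least $1-1/A$. We work on this event.

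\paragraph{The estimator.}
For $U\sim\nu$, put $Y_\pm=U\pm\sqrt{t/2}\,Z$. Then $(Y_+,Y_-)$ has the law of $(X+\sqrt tZ_+,X+\sqrt tZ_-)$, where $X\sim\pi$ and $Z_\pm$ are independent standard Gaussian vectors. For measurable $h:\R^p\to\R^j$ with $|h|^2\le A$, define the symmetric matrices
\[
a(h)=\E\,h(Y_+)h(Y_-)^\top,\qquad e(h)=\frac1{2t}\E\,(h(Y_+)-h(Y_-))(h(Y_+)-h(Y_-))^\top.
\]
Define $\hat a(h)$ and $\hat e(h)$ in the same way with $U\sim\hat\nu$. Uniformly in $h$,
\begin{equation}\label{eq:stab}
\|\hat a-a\|_{\op}\le2A\eta\le2c_0\varepsilon,\qquad\|\hat e-e\|_{\op}\le2A\eta/t=2c_0/A.
\end{equation}
Call $h$ admissible if $\hat a(h)\succeq I/2$. In that case let $\hat\theta_1(h)\le\dots\le\hat\theta_j(h)$ be the eigenvalues of $\hat a^{-1/2}\hat e\,\hat a^{-1/2}$. We set
\[
\hat\mu_j=\inf_{h\text{ admissible}}\hat\theta_j(h),\qquad(\hat F_1,\dots,\hat F_j)=\hat h*\gamma_t,
\]
where $\hat h$ is admissible and minimizes $\sum_k\hat\theta_k$ up to $j/(8A)$. If no function is admissible, the output is zero. These choices are measurable, because $\hat\nu$ takes countably many values.

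\paragraph{Reduction to Ritz values of $H$.}
Let $h$ be admissible and $F=h*\gamma_t$. Then
\[
a(h)=\int FF^\top d\pi,\qquad e(h)=\frac1t\int\operatorname{Cov}\big(h(x+\sqrt tZ)\big)\,\pi(dx).
\]
For $\alpha\in\R^j$, the ambient gradient of $\langle\alpha,F\rangle$ at $x$ is $t^{-1/2}\E[\langle\alpha,h(x+\sqrt tZ)\rangle Z]$. By Bessel's inequality, its squared norm is at most $t^{-1}\operatorname{Var}\langle\alpha,h(x+\sqrt tZ)\rangle$. Hence $\alpha^\top e(h)\alpha$ dominates the Dirichlet energy of $\langle\alpha,F\rangle$ on $\M$.

By \eqref{eq:stab}, $a\succeq(1-4c_0\varepsilon)\hat a$ and $e\preceq\hat e+(4c_0/A)\hat a$. So the components of $F$ span a $j$-dimensional subspace of $L^2(\pi)$. Let $\theta_1(F)\le\dots\le\theta_j(F)$ be the Ritz values of $H$ on this subspace. For small $c_0$, the min-max principle gives
\begin{equation}\label{eq:low}
\mu_k\le\theta_k(F)\le(1+\varepsilon/8)\,\hat\theta_k(h)+1/(8A),\qquad k\le j.
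\end{equation}

\paragraph{An admissible function with small Ritz values.}
Let $h^*(y)=\E[(\phi_1,\dots,\phi_j)(X)\mid Y=y]$, where $Y=X+\sqrt tZ$. By (C3), $|h^*|^2\le A$. Let $D=\operatorname{diag}(\mu_1,\dots,\mu_j)$. For a unit vector $\alpha$, put $f=\sum_k\alpha_k\phi_k$ and $F=\langle\alpha,h^**\gamma_t\rangle$. For small $c_0$, Theorem \ref{thm:bias} yields
\[
r:=\E\big(f(X)-\langle\alpha,h^*(Y)\rangle\big)^2\le t\big((1+\varepsilon/20)\,\alpha^\top D\alpha+4c_0/A\big)\le Cc_0\varepsilon.
\]
Conditioning on $X$ shows that $r=\|f-F\|_2^2+t\,\alpha^\top e(h^*)\alpha$. Conditioning on $Y$ shows that $\langle f,F\rangle=1-r$, and so $\alpha^\top a(h^*)\alpha=\|F\|_2^2\ge1-2r$. Therefore
\[
e(h^*)\preceq(1+\varepsilon/20)D+(4c_0/A)I,\qquad a(h^*)\succeq(1-Cc_0\varepsilon)I.
\]
By \eqref{eq:stab}, $h^*$ is admissible and, for small $c_0$,
\begin{equation}\label{eq:up}
\hat\theta_k(h^*)\le(1+\varepsilon/8)\mu_k+1/(8A),\qquad k\le j.
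\end{equation}

\paragraph{Conclusion.}
Inequalities \eqref{eq:low} and \eqref{eq:up} with $k=j$ imply \eqref{eq:ev}. Summing them over $k$ gives
\[
\sum_{k\le j}\big(\theta_k(\hat F)-\mu_k\big)\le\frac j2(\varepsilon\mu_j+1/A).
\]
The numbers $w_k=\|\hat P_{\le j}\phi_k\|_2^2\in[0,1]$ sum to $j$, and $\sum_{k\le j}\theta_k(\hat F)=\sum_{k\ge1}\mu_kw_k$. Hence the left-hand side is at least
\[
(\mu_{j+1}-\mu_j)\sum_{k>j}w_k=\frac12(\mu_{j+1}-\mu_j)\|\hat P_{\le j}-P_{\le j}\|_{\HS}^2.
\]
This proves the bound for the eigenspaces.\qed

\subsection{Proofs of Corollaries \ref{cor:minimax} and \ref{cor:sep}}
Corollary \ref{cor:minimax} combines Corollary \ref{cor:upper} with Theorem \ref{thm:lower}, and Corollary \ref{cor:sep}(b) is Theorem \ref{thm:graph}.

For Corollary \ref{cor:sep}(a), the $d$-sphere with Ricci curvature $\rho$ has volume at most $(C/\sqrt\rho)^d$. Its $k$th distinct nonzero eigenvalue is at least $\rho k$ and has multiplicity at most $\binom{d+k}k$. By Lemma \ref{lem:BG},
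\[
\vol(\M)\le(C/\sqrt\rho)^d,\qquad k_u(x,x)\le(1-e^{-\rho u})^{-(d+1)}.
\]
Taking $u=\rho^{-1}\log d$ gives $\sum_{k\le j}\phi_k^2(x)\le e^{\Lambda u}k_u(x,x)\le8d^{\Lambda/\rho}$. So (C1) and (C3) hold with $A=p^{C'}$. Taking $u=s=\frac1{12}\log d$ gives (C2) with $\log N=Cd^{1-\rho/12}$. Since $e^{5s}\sqrt d=d^{11/12}\le d^{1-\rho/12}$, Corollary \ref{cor:upper} applies once $C'$ is large enough.\qed

\appendix
\section{Appendix}
We collect the quoted results in the form in which they are used.

\subsection{Geometric estimates}
\begin{lemma}\label{lem:reach}
Let $\M\subseteq\R^p$ be a smooth closed submanifold of dimension $d$.
\begin{itemize}
\item[(i)] If the reach is at least $\tau$, then $|\II(v,w)|\le|v||w|/\tau$ \cite[Proposition 6.1]{NSW}.
\item[(ii)] The reach is at least $\tau$ if and only if $\operatorname{dist}(x'-x,T_x\M)\le|x'-x|^2/(2\tau)$ for all $x,x'\in\M$ \cite[Theorem 4.18]{Federer}.
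\item[(iii)] Any two points in the intersection of $\M$ with a ball of radius less than the reach are joined by a minimizing geodesic inside this intersection \cite{BLW}.
\item[(iv)] If $|\mathbf h|\le b$ and $x\in\M$, then $\vol(\M\cap B(x,r))\ge e^{-br}\omega_dr^d$, where $\omega_d\ge(2/\sqrt d)^d$ is the volume of the unit ball in $\R^d$ \cite[Section 17]{Simon}.
\end{itemize}
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.2]{Klartag}}]\label{lem:needle}
Let $\Omega$ be a bounded, geodesically convex Riemannian manifold of dimension at least two with $\Ric\ge\kappa$, and let $f$ be integrable with $\int_\Omega f=0$. Then the volume measure disintegrates into measures, almost all of which give $f$ integral zero. Almost every one of them is either a point mass or the image of $e^{-\Psi(u)}du$ under a unit speed minimizing geodesic defined on an interval, where $\Psi$ is smooth and $\Psi''\ge\kappa$.
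\end{lemma}

\begin{lemma}[Bishop; B\'erard and Gallot, see {\cite[Chapter V]{Berard}}]\label{lem:BG}
Let $\M$ be closed and connected with $\Ric\ge\rho>0$, and let $\mathbb S$ be the round sphere of the same dimension with Ricci curvature $\rho$. Then $\vol(\M)\le\vol(\mathbb S)$. Moreover, for all $u>0$ and $x\in\M$, the value $k_u(x,x)$ is at most the heat trace of $\mathbb S$ at time $u$.
\end{lemma}

\subsection{Concentration inequalities and model selection}
\begin{lemma}\label{lem:Pisier}
Let $W$ be standard Gaussian in $\R^m$, let $F:\R^m\to\R^k$ be weakly differentiable, and let $q\ge1$. Then
\[
\|F(W)-\E F(W)\|_q\le C\,\big\|\,\|\nabla F(W)\|_{\HS}+\sqrt q\,\|\nabla F(W)\|_{\op}\big\|_q.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 2.2]{Pisier}, the left-hand side is at most $C\|\nabla F(W)W'\|_q$ for an independent copy $W'$ of $W$. Apply Gaussian concentration in $W'$.
\end{proof}

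\begin{lemma}[{\cite[Chapter 6]{DL}}]\label{lem:Yatracos}
Given densities $\nu_1,\dots,\nu_M$ and $n$ independent observations from a density $\nu$, the minimum distance estimator $\hat\nu\in\{\nu_1,\dots,\nu_M\}$ satisfies
\[
\E\,\TV(\hat\nu,\nu)\le3\min_i\TV(\nu_i,\nu)+C\sqrt{\frac{\log M}n}.
\]
\end{lemma}

\end{document}
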